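\documentclass[lettersize,onecolumn]{IEEEtran}
\usepackage{amsmath,amsfonts,amssymb,amsthm,bm,cite}

\DeclareMathOperator*{\argmin}{arg\,min}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\cut}{cut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\def\dssnr{\delta_{\mathrm{S}}}
\def\R{{\mathbb{R}}}
\def\Prob{{\mathbb{P}}}
\def\calX{{\mathcal{X}}}
\def\calA{{\mathcal{A}}}
\def\calC{{\mathcal{C}}}
\def\calD{{\mathcal{D}}}
\def\bA{{\bm{A}}}
\def\bE{{\bm{E}}}
\def\bF{{\bm{F}}}
\def\bH{{\bm{H}}}
\def\bI{{\bm{I}}}
\def\bM{{\bm{M}}}
\def\bP{{\bm{P}}}
\def\bQ{{\bm{Q}}}
\def\bS{{\bm{S}}}
\def\bX{{\bm{X}}}
\def\be{{\bm{e}}}
\def\bg{{\bm{g}}}
\def\bh{{\bm{h}}}
\def\bu{{\bm{u}}}
\def\bv{{\bm{v}}}
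\def\bx{{\bm{x}}}
\def\by{{\bm{y}}}
\def\bz{{\bm{z}}}
\def\bone{{\bm{1}}}
\def\bzero{{\bm{0}}}
\def\bell{{\bm{\ell}}}
\def\bxi{{\bm{\xi}}}
\def\bfeta{{\bm{\eta}}}
\def\bzeta{{\bm{\zeta}}}
\def\bgamma{{\bm{\gamma}}}
\def\bDelta{{\bm{\Delta}}}
\def\bSigma{{\bm{\Sigma}}}

\begin{document}

\title{The Limit of Tyler's M-Estimator on Arbitrary Data: A Necessary and Sufficient Condition for Robust Subspace Recovery}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Tyler's M-estimator (TME) is known to recover an inlier subspace when the dimension-scaled signal-to-noise ratio is at least 1 and no other proper subspace has as many points per dimension. We remove both hypotheses. For every finite set of nonzero points and every initialization, the trace-normalized TME iterates converge, and the image of their limit is a subspace that we compute from the linear dependencies among the points. This gives a necessary and sufficient condition for exact recovery. It follows from an asymptotic formula for the weight of each point at iteration $k$, which is a product of an exponential and rational powers of $k$, $\log k$, $\log\log k$, and so on. The formula also gives the exact order of every eigenvalue of the iterates. In dimension $D\geq 2$, the error always decays at least like a negative power of the $(\lfloor\log_2 D\rfloor-1)$-fold iterated logarithm of $k$, and this number of logarithms is optimal for every $D$.
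\end{abstract}

\section{Introduction}

In noiseless robust subspace recovery (RSR), one is given nonzero points $\calX=\{\bx_i\}_{i=1}^N\subset\R^D$, counted with multiplicity. Of these, $n_1$ inliers belong to an unknown subspace $L_*$ of dimension $1\le d<D$, and the other $n_0$ points do not. The task is to find $L_*$; see \cite{LM18} for a survey. Its difficulty is governed by the dimension-scaled signal-to-noise ratio of \cite{YZL24},
\[
\dssnr=\frac{n_1/d}{n_0/(D-d)}.
\]
We call $\rho(L)=|\calX\cap L|/\dim(L)$ the \emph{density} of a nonzero subspace $L$, so that $\dssnr\geq1$ means $\rho(L_*)\geq\rho(\R^D)$. A subspace is \emph{densest} if it maximizes $\rho$ among all nonzero subspaces, including $\R^D$. A densest subspace is \emph{minimal} if it contains no other one.

Hardt and Moitra \cite{HM13} showed that RSR is Small Set Expansion-hard for $\dssnr<1$ and tractable for $\dssnr>1$ when the data are in general position. Zhang \cite{Z16} proved that Tyler's M-estimator (TME) \cite{T87} succeeds in the latter regime, also under general position assumptions. Lerman and Zhang reached the boundary $\dssnr=1$ and replaced general position by the absence of ties.

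\begin{theorem}[{\cite[Theorem 4]{LZ26}}]\label{thm:LZ}
If $\dssnr\geq1$ and $\rho(L)<\rho(L_*)$ for every nonzero proper subspace $L\neq L_*$, then from any initialization the TME iterates converge to the TME solution of the inliers, whose image is $L_*$.
\end{theorem}

Two later papers build on this theorem. The paper \cite{Crit26} determines the convergence rate and the first correction term at $\dssnr=1$ when there is a single critical subspace. Holmes \cite{H26} allows ties. He proves that the weighted least-squares operator formed from the TME weights converges for every spanning dataset, and that its error is either geometrically small or of exact order $1/k$. That operator does not record which subspace carries the trace of the TME iterate. To our knowledge, it has remained open whether the TME iterates themselves converge in the presence of ties, which subspace they select, and how quickly. We answer these questions for all datasets.

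\subsection{Tyler's M-Estimator (TME)}

Given a positive definite matrix $\bS^{(0)}=\bSigma^{(0)}$, the TME algorithm computes, for $k\geq1$,
\begin{equation}\label{eq:tme}
w_i^{(k)}=\frac{1}{\bx_i^\top(\bS^{(k-1)})^{-1}\bx_i},\qquad
\bS^{(k)}=\sum_{i=1}^Nw_i^{(k)}\bx_i\bx_i^\top,\qquad
\bSigma^{(k)}=\frac{\bS^{(k)}}{\tr(\bS^{(k)})}.
\end{equation}
By homogeneity, $\bSigma^{(k)}$ is the usual trace-normalized iterate. We assume throughout that $\calX$ spans $\R^D$. This loses nothing: otherwise one uses the pseudoinverse, and after one step \eqref{eq:tme} is the TME algorithm in $\Sp(\calX)$.

A dataset is \emph{stable} if the ambient space is its only densest subspace. Apart from textbook facts, the following classical theorem is the only result that we use without proof.

\begin{theorem}[\cite{KT88,DT05}]\label{thm:KT}
If $\calX$ is stable in $\R^D$, the equation $\bSigma=\frac DN\sum_i\bx_i\bx_i^\top/(\bx_i^\top\bSigma^{-1}\bx_i)$ has a positive definite solution, unique up to scale.
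\end{theorem}

We call the solution of trace one the \emph{TME solution}. We say that TME recovers $L_*$ \emph{exactly} if $\bSigma^{(k)}$ converges to a matrix with image $L_*$. In practice one outputs the span $\hat L_d^{(k)}$ of the top $d$ eigenvectors of $\bSigma^{(k)}$. Writing $\sigma_1\geq\sigma_2\geq\cdots$ for eigenvalues, we say that TME recovers $L_*$ \emph{spectrally} if $\hat L_d^{(k)}\to L_*$ and $\sigma_{d+1}(\bSigma^{(k)})/\sigma_d(\bSigma^{(k)})\to0$.

\subsection{The Flag of a Dataset}\label{sec:flag}

Our results are stated in terms of a flag of subspaces, which we build in four stages. The first is a Jordan--H\"older refinement of the Harder--Narasimhan filtration, and also appears in \cite[Section IV]{LZ26}. The third is the iterated weight filtration of Haiden, Katzarkov, Kontsevich and Pandit \cite{HKKP}, written for graphs.

\textbf{Blocks.} Let $V_0=\{\bzero\}$. Given $V_{a-1}\neq\R^D$, choose $V_a\supsetneq V_{a-1}$ of the smallest dimension among the maximizers of
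\begin{equation}\label{eq:greedy}
\frac{|\calX\cap (V\setminus V_{a-1})|}{\dim(V)-\dim(V_{a-1})},\qquad V\supsetneq V_{a-1}.
\end{equation}
The process ends with $V_K=\R^D$. \emph{Block} $a$ has index set $I_a=\{i:\bx_i\in V_a\setminus V_{a-1}\}$, \emph{mass} $d_a=\dim(V_a/V_{a-1})$ and density $\rho_a=|I_a|/d_a$. We have $\rho_1\geq\dots\geq\rho_K$, and the image of block $a$ in $V_a/V_{a-1}$ is stable and spanning (Lemma~\ref{lem:blocks}).

\textbf{Arrows.} In each block choose $d_a$ points that form a basis modulo $V_{a-1}$, and let $L_a$ be their span. Let $B_0$ be the set of all chosen indices. Then $\R^D=L_1\oplus\dots\oplus L_K$. For $a\neq b$, draw one arrow $a\to b$ if some point of block $b$ has a nonzero component in $L_a$. This forces $a<b$. Let $G_1$ be the graph on the blocks that retains only the arrows with $\rho_a=\rho_b$.

\textbf{Reduction.} Let $G$ be any acyclic directed graph, possibly with parallel arrows, with vertex masses $d_a>0$. Put $\bM=\diag(d_a)$, and put $\bg_\alpha=\be_a-\be_b$ for an arrow $\alpha=(a\to b)$. The \emph{grading} of $G$ is
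\begin{equation}\label{eq:QP}
\bv=\argmin\Big\{\sum_ad_av_a^2\;:\;\bg_\alpha^\top\bv\geq1\text{ for every arrow }\alpha\Big\}.
\end{equation}
By the Karush--Kuhn--Tucker conditions, a feasible $\bv$ is the grading if and only if it has a \emph{multiplier}, that is, numbers $\lambda_\alpha$ with
\begin{equation}\label{eq:KKT}
\bM\bv=\sum_\alpha\lambda_\alpha\bg_\alpha,\qquad\lambda_\alpha\geq0,\qquad\lambda_\alpha=0\ \text{ whenever }\ \bg_\alpha^\top\bv>1.
\end{equation}
An arrow is \emph{slack} if $\bg_\alpha^\top\bv>1$, \emph{active} if $\lambda_\alpha>0$ for some multiplier, and \emph{degenerate} otherwise. The vertices of the \emph{reduction} $G'$ are the connected components of the undirected graph formed by the active arrows, each carrying its total mass. The arrows of $G'$ are the degenerate arrows of $G$. The graph $G'$ is acyclic, and it has fewer vertices than $G$ if $G$ has an arrow (Lemma~\ref{lem:reduction}).

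Set $G_{j+1}=G_j'$. The \emph{depth} is the least $m\geq0$ for which $G_{m+1}$ has no arrows. The vertices of $G_{m+1}$, regarded as sets of blocks or of data indices, are the \emph{clusters}. For $1\le j\le m$, let $v_a^{(j)}$ be the value of the grading of $G_j$ at the vertex containing block $a$. These numbers are rational. Also let $v_a^{(0)}=\log\rho_a$.

\textbf{Scales.} Write $\Lambda_0(t)=t$ and $\Lambda_{j+1}(t)=\log\Lambda_j(t)$. The \emph{scale} of block $a$ is the function
\begin{equation}\label{eq:scale}
\pi_a(k)=\exp\Big(\sum_{j=0}^mv_a^{(j)}\Lambda_j(k)\Big)=\rho_a^k\;k^{v_a^{(1)}}(\log k)^{v_a^{(2)}}(\log\log k)^{v_a^{(3)}}\cdots.
\end{equation}
List the distinct scales as $s_1,\dots,s_R$, with $s_{r+1}/s_r\to0$. This is the lexicographic order of their exponents. Let $W_r$ be the span of the points whose block has one of the scales $s_1,\dots,s_r$, and let $W_0=\{\bzero\}$. We call $W_1\subset\dots\subset W_R=\R^D$ the \emph{flag} of $\calX$. The blocks of scale $s_1$ are the \emph{leading} blocks.

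\subsection{Main Results and Technical Contributions}

Our main theorem makes no assumption on $\dssnr$, on ties, or on the position of the points.

\begin{theorem}\label{thm:main}
For every dataset and every positive definite $\bSigma^{(0)}$, there is $\delta>0$ such that the following hold.
\begin{enumerate}
\item For each block $a$ and each $i\in I_a$, there is $w_i^*>0$ with
\begin{equation}\label{eq:expansion}
w_i^{(k)}=w_i^*\,\pi_a(k)\big(1+O(e^{-\delta\Lambda_m(k)})\big).
\end{equation}
\item The points of a leading block $a$ form a stable dataset in $L_a$. Let $\bSigma_a$ be their TME solution, viewed as a $D\times D$ matrix with image $L_a$. There are $\theta_a>0$ such that
\begin{equation}\label{eq:limit}
\bSigma^{(k)}=\bSigma^{(\infty)}+O(e^{-\delta\Lambda_m(k)}),\qquad\bSigma^{(\infty)}=\sum_{a\ \mathrm{leading}}\theta_a\bSigma_a,\qquad\im(\bSigma^{(\infty)})=W_1.
\end{equation}
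The limit is independent of $\bSigma^{(0)}$ if and only if the leading blocks lie in one cluster.
\item If $\dim(W_{r-1})<j\le\dim(W_r)$, then $\sigma_j(\bSigma^{(k)})\asymp s_r(k)/s_1(k)$. For $r<R$, the largest principal angle between $\hat L^{(k)}_{\dim(W_r)}$ and $W_r$ is $O(s_{r+1}(k)/s_r(k))$.
\end{enumerate}
Consequently, TME recovers $L_*$ exactly if and only if $L_*=W_1$, and spectrally if and only if $L_*\in\{W_1,\dots,W_{R-1}\}$.
\end{theorem}

By \eqref{eq:expansion}, the scale of each point, and hence the flag, does not depend on the choices made in Section~\ref{sec:flag}. The exponents depend only on which subsets of $\calX$ are linearly independent. Each $W_r$ is the sum of the spaces $L_a$ over a set of blocks of highest densities, and it contains their points. Thus $\rho(W_r)\geq\rho(\R^D)$, and $\dssnr\geq1$ is necessary for both kinds of recovery.

We next turn to rates. Put $\epsilon_k=s_2(k)/s_1(k)$, with $\epsilon_k=0$ if $R=1$.

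\begin{theorem}\label{thm:rate}
For every dataset and initialization, there is $C_0>0$ such that the trace of $\bSigma^{(k)}$ on $W_1^\perp$ equals $(C_0+o(1))\epsilon_k$. Moreover:
\begin{enumerate}
\item If no arrow joins two blocks of density $\rho_1$, then $\|\bSigma^{(k)}-\bSigma^{(\infty)}\|=O(e^{-ck})$ for some $c>0$.
\item Otherwise $\epsilon_k\geq1/k$ for large $k$. If, in addition, there is only one leading block, then $\|\bSigma^{(k)}-\bSigma^{(\infty)}\|\asymp\epsilon_k$.
\end{enumerate}
\end{theorem}

The following sufficient conditions can be checked without solving \eqref{eq:QP}.

\begin{corollary}\label{cor:simple}
Let $L_*$ be a densest subspace.
\begin{enumerate}
\item If every densest subspace contains $L_*$, then $\bSigma^{(k)}$ converges to the TME solution of the inliers. The error is $O(e^{-ck})$ if $L_*$ is the only densest subspace, and it has exact order $1/k$ otherwise.
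\item If every densest subspace contains $L_*$ or is contained in $L_*$, then TME recovers $L_*$ spectrally, with angle $O(1/k)$. The angle is $O(e^{-ck})$ if they are all contained in $L_*$.
\end{enumerate}
\end{corollary}

The first part contains Theorem~\ref{thm:LZ}, where the only densest subspaces are $L_*$ and possibly $\R^D$. For the rate in that special case, see \cite{LZ26,Crit26}.

TME can also choose between disjoint subspaces of equal density. Consider the eight points
\begin{equation}\label{eq:example}
\pm\be_1,\quad\pm\be_2,\quad\be_3,\quad-\be_1-\be_3,\quad\be_4,\quad-\be_1-\be_2-\be_4
\end{equation}
in $\R^4$. The lines through $\be_1$ and $\be_2$ are both densest, and both have $\dssnr=1$. Nevertheless $\bSigma^{(k)}\to\be_1\be_1^\top$ from every initialization, and the eigenvalues have orders $1$, $1/\log k$, $1/k$ and $1/(k\log k)$ (Section~\ref{sec:worst}). The scatter matrix can therefore converge far more slowly than the operator studied in \cite{H26}. Our last theorem determines how slow it can be.

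\begin{theorem}\label{thm:worst}
Let $D\geq2$ and $\mu=\lfloor\log_2D\rfloor$. Every dataset in $\R^D$ has depth $m\le\mu$. Hence, for every dataset and initialization, there is $\delta>0$ with
\[
\|\bSigma^{(k)}-\bSigma^{(\infty)}\|=O\big(\Lambda_{\mu-1}(k)^{-\delta}\big).
\]
Conversely, there is a dataset of at most $2D$ points in $\{0,\pm1\}^D$ for which $\|\bSigma^{(k)}-\bSigma^{(\infty)}\|\asymp1/\Lambda_{\mu-1}(k)$ from every initialization.
\end{theorem}

Thus the worst case is a negative power of $k$ for $D=2,3$, of $\log k$ for $4\le D\le7$, of $\log\log k$ for $8\le D\le15$, and so on.

Iterated logarithms with the exponents \eqref{eq:QP} were discovered in \cite{HKKP} for gradient flows on quiver representations. Lam \cite{L26} extended them to general moment map flows. These theorems concern continuous time and describe the logarithm of the metric up to a bounded error, which would not suffice for the existence of $\bSigma^{(\infty)}$. In discrete time, Hirai and Sakabe \cite{HS24} find the direction of escape of gradient descent for scaling problems, and Wang \cite{W26} proves an $O(1/k)$ bound for the related Sinkhorn algorithm. Our proofs add three ingredients.
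\begin{itemize}
\item \textbf{Reduction to a graph.} Up to summable errors, the TME iteration follows the graph flow of \cite{HKKP} on $G_1$ (Lemma~\ref{lem:orbit}).
\item \textbf{A vanishing error term.} The difference between a true orbit and an approximate one evolves by averaging, and the cuts of the averaging matrices are variances under volume sampling. We combine this with a discrete-time form of the Lyapunov function of Hendrickx and Tsitsiklis \cite{HT13}; see also \cite{MG11} for consensus rates in continuous time.
\item \textbf{A sharp bound on the depth.} Each reduction at least halves the size of a maximum matching (Section~\ref{sec:worst}).
\end{itemize}

\subsection{Notation}

The symbols $c,C>0$ and the constants implicit in $O(\cdot)$ and $\asymp$ may depend on $\calX$ and $\bSigma^{(0)}$. Here $x_k\asymp y_k$ means $cy_k\le x_k\le Cy_k$ for large $k$. The exponent $\delta\in(0,1]$ may be decreased finitely many times. We write $\bP_L$ for the orthogonal projector onto $L$, $\be_a$ for a coordinate vector and $\bone_J$ for the indicator vector of $J$. A \emph{basis} is a set $B$ of $D$ indices for which the matrix $\bX_B$ with columns $\{\bx_i\}_{i\in B}$ is invertible. For a square matrix $\bA$, let $\cut(\bA,J)=\sum_{i\in J,\,j\notin J}A_{ij}$. Finally, for large $t$, put
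\[
\omega_j(t)=\Lambda_j'(t)=e^{-\Lambda_1(t)-\dots-\Lambda_j(t)},\qquad\beta(t)=\omega_m(t)e^{-\delta\Lambda_m(t)}.
\]
In particular $\omega_0=1$ and $\omega_1=1/t$. These functions are eventually nonincreasing, and
\begin{equation}\label{eq:beta}
\sum_{l\geq k}\beta(l)=O(e^{-\delta\Lambda_m(k)}),\qquad t^{-2}=O(\beta(t))\ \text{ if } m\geq1.
\end{equation}

\subsection{Paper Organization}

Section~\ref{sec:averaging} describes TME as an averaging process. Section~\ref{sec:main} proves Theorem~\ref{thm:main}. Section~\ref{sec:rates} proves the remaining results, and Section~\ref{sec:discussion} discusses their limitations. The Appendix justifies the construction of the flag.

\section{An Averaging Perspective of TME}\label{sec:averaging}

We work with the logarithms of the weights. For $\bu\in\R^N$, define
\[
\bS(\bu)=\sum_ie^{u_i}\bx_i\bx_i^\top,\qquad f(\bu)=\log\det\bS(\bu),\qquad H_{ij}(\bu)=e^{(u_i+u_j)/2}\,\bx_i^\top\bS(\bu)^{-1}\bx_j.
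\]
The matrix $\bH$ is an orthogonal projector. Its diagonal entries $\ell_i=H_{ii}\in(0,1]$ are the leverage scores. With $u_i^{(k)}=\log w_i^{(k)}$, the iteration \eqref{eq:tme} becomes
\[
\bu^{(k+1)}=\Phi(\bu^{(k)}),\qquad\Phi_i(\bu)=u_i-\log\ell_i(\bu).
\]
As in \cite{H26}, we use the volume sampling distribution on bases,
\[
\Prob_\bu(B)=\det(\bX_B)^2\exp\Big(\sum_{i\in B}u_i-f(\bu)\Big).
\]
Its total mass is one by the Cauchy--Binet formula. The next proposition collects standard identities.

\begin{proposition}\label{prop:identities}
We have $\partial_if=\ell_i=\Prob_\bu(i\in B)$. The Hessian $\nabla^2f$ is the graph Laplacian with edge weights $H_{ij}^2$, and for every set $J$ of indices,
\begin{equation}\label{eq:variance}
\sum_{i\in J,\,j\notin J}H_{ij}^2=\Var_\bu|B\cap J|=\frac12\sum_{B,B'}\Prob_\bu(B)\Prob_\bu(B')\big(|B\cap J|-|B'\cap J|\big)^2.
\end{equation}
The Jacobian $\Phi'$ is the row-stochastic matrix with entries $H_{ij}^2/\ell_i$.
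\end{proposition}

\begin{proof}
Differentiation gives $\partial_if=\ell_i$, $\partial_i\ell_i=\ell_i-H_{ii}^2$, and $\partial_j\ell_i=-H_{ij}^2$ for $j\neq i$. Since $\bH^2=\bH$, we have $\sum_jH_{ij}^2=\ell_i$. This proves the statements about $\nabla^2f$ and $\Phi'$. The function $f$ is the log-partition function of $\Prob_\bu$, so its gradient and Hessian are the mean and covariance of $\bone_B$. Evaluating $\bone_J^\top\nabla^2f\,\bone_J$ in both ways gives \eqref{eq:variance}.
\end{proof}

It follows that for all $\bu$ and $\bz$,
\begin{equation}\label{eq:averaging}
\Phi(\bu+\bz)-\Phi(\bu)=\bA\bz,\qquad\text{where }\bA=\int_0^1\Phi'(\bu+t\bz)\,dt\ \text{ is stochastic.}
\end{equation}
In particular, $\Phi$ is nonexpansive in $\|\cdot\|_\infty$.

\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

There are four steps. We first relate the bases to the arrows. We then construct one sequence that has the required asymptotics and satisfies the iteration up to a summable error. In the third step we compare an arbitrary orbit with this sequence. The last step passes from weights to matrices. The lemmas are proved in the subsections that follow.

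\textbf{Step 1: Arrows and bases.}
For an arrow $\alpha=(a\to b)$ between blocks, let $q_\alpha(k)=\pi_b(k)/\pi_a(k)$. Call $\alpha$ \emph{contracted} if it is active in one of $G_1,\dots,G_m$. The clusters are the connected components of the graph of contracted arrows.

\begin{lemma}\label{lem:arrows}
If $\alpha$ is active in $G_j$, then $q_\alpha=\omega_j$. If $\alpha$ is not contracted, then $q_\alpha=O(\beta)$. In all cases $q_\alpha(k)=O(1/k)$.
\end{lemma}

For a basis $B$, define $\bgamma(B)\in\R^K$ by $\gamma_a(B)=d_a-|B\cap I_a|$. Call $B$ \emph{balanced} if $\bgamma(B)=\bzero$. For $i\in I_a$, let $\bar\bx_i\in\R^{d_a}$ list the coordinates of $\bx_i$ in the basis $B_0$ that are indexed by $B_0\cap I_a$. The dataset $\bar\calX_a=\{\bar\bx_i\}_{i\in I_a}$ represents block $a$ in $V_a/V_{a-1}$, so it is stable.

\begin{lemma}\label{lem:bases}
The bases have the following properties.
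\begin{enumerate}
\item Each $\bgamma(B)$ is a sum of vectors $\bg_\alpha$, with repetitions allowed. For each arrow $\alpha$ there is a basis $B_\alpha$ with $\bgamma(B_\alpha)=\bg_\alpha$.
\item The balanced bases are the unions of one basis of each $\bar\calX_a$, and for these $\det(\bX_B)^2=\det(\bX_{B_0})^2\prod_a\det(\bar\bX_{B\cap I_a})^2$. Every index belongs to a balanced basis.
\item If $\emptyset\neq J\subsetneq I_a$, then $|B\cap J|$ is not constant on the bases of $\bar\calX_a$.
\end{enumerate}
\end{lemma}

\textbf{Step 2: An approximate orbit.}
The following lemma applies to any acyclic graph with masses; its depth and the vectors $\bv^{(j)}$ are defined as for $G_1$. The recursive construction is that of \cite{HKKP}. We include a proof because we need these particular error bounds.

\begin{lemma}\label{lem:flow}
Let $G$ have depth $m$, and fix $c_\alpha>0$ for each arrow. There are $\delta>0$, a vector $\by_*$ and a smooth curve $\by(t)$, defined for large $t$, such that, with $p_\alpha(t)=c_\alpha e^{-\bg_\alpha^\top\by(t)}$,
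\begin{align}
&\by(t)=\sum_{j=1}^m\bv^{(j)}\Lambda_j(t)+\by_*+O(e^{-\delta\Lambda_m(t)}),\label{eq:flow1}\\
&\by'(t)=O(1/t),\qquad p_\alpha(t)=O(1/t),\qquad p_\alpha'(t)=O(1/t^2),\label{eq:flow2}\\
&\bM\by'(t)=\sum_\alpha p_\alpha(t)\bg_\alpha+O(\beta(t)).\label{eq:flow3}
\end{align}
\end{lemma}

Let $\bar\bSigma_a$ be the TME solution of $\bar\calX_a$, and put $\bar u_i=-\log(\bar\bx_i^\top\bar\bSigma_a^{-1}\bar\bx_i)$ for $i\in I_a$. Then
\begin{equation}\label{eq:ubar}
\sum_{i\in I_a}e^{\bar u_i}\bar\bx_i\bar\bx_i^\top=\rho_a\bar\bSigma_a,
\end{equation}
so every leverage score of $\bar\calX_a$ at $\bar\bu$ equals $1/\rho_a$. Let $\bE$ be the $N\times K$ matrix with columns $\bone_{I_a}$.

\begin{lemma}\label{lem:orbit}
There are $\by_*\in\R^K$ and a sequence $\tilde\bu^{(k)}$, defined for large $k$ and independent of $\bSigma^{(0)}$, such that
\begin{align}
&\tilde\bu^{(k)}=\bar\bu+\bE\Big(\sum_{j=0}^m\bv^{(j)}\Lambda_j(k)+\by_*\Big)+O(e^{-\delta\Lambda_m(k)}),\label{eq:orbit1}\\
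&\Phi(\tilde\bu^{(k)})=\tilde\bu^{(k+1)}+O(\beta(k)).\label{eq:orbit2}
\end{align}
\end{lemma}

\textbf{Step 3: Comparison with an arbitrary orbit.}
Put $\bz^{(k)}=\bu^{(k)}-\tilde\bu^{(k)}$. By \eqref{eq:averaging} and \eqref{eq:orbit2},
\begin{equation}\label{eq:z}
\bz^{(k+1)}=\bA_k\bz^{(k)}+O(\beta(k)),
\end{equation}
where $\bA_k$ is the average of $\Phi'$ over the segment from $\tilde\bu^{(k)}$ to $\bu^{(k)}$. Since $\bA_k$ is stochastic and $\beta$ is summable, $\bz^{(k)}$ is bounded. We will show that it converges, using two more lemmas.

\begin{lemma}\label{lem:cuts}
For each $T>0$ there are $\kappa\geq1$ and $c,C>0$ with the following property. If $k$ is large and $\|\bu-\tilde\bu^{(k)}\|_\infty\le T$, then $\bA=\Phi'(\bu)$ satisfies
\begin{equation}\label{eq:reciprocal}
A_{ii}\geq1/\kappa,\qquad A_{ij}\le\kappa A_{ji}\qquad\text{for all }i,j,
\end{equation}
and for every cluster $\calC$ and every set of indices $\emptyset\neq J\subsetneq\calC$,
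\begin{equation}\label{eq:cuts}
\cut(\bA,\calC)\le C\beta(k),\qquad\cut(\bA,J)\geq c\,\omega_m(k).
\end{equation}
\end{lemma}

\begin{lemma}\label{lem:consensus}
For $n\geq2$ and $\kappa\geq1$, there are $c_*>0$ and a seminorm $\|\cdot\|_*$ on $\R^n$, vanishing exactly on the constant vectors, with the following property. If a stochastic matrix $\bA$ satisfies \eqref{eq:reciprocal} and $\cut(\bA,J)\geq\phi\geq0$ for all nonempty proper subsets $J$, then $\|\bA\bz\|_*\le(1-c_*\phi)\|\bz\|_*$ for all $\bz$.
\end{lemma}

The inequalities \eqref{eq:reciprocal} and \eqref{eq:cuts} are preserved by averaging, so they hold for $\bA_k$. Fix a cluster $\calC$. Let $\bA_k^\calC$ be the stochastic matrix indexed by $\calC$ whose off-diagonal entries are those of $\bA_k$. The boundedness of $\bz^{(k)}$ and the first bound in \eqref{eq:cuts} turn \eqref{eq:z} into
\begin{equation}\label{eq:zC}
\bz_\calC^{(k+1)}=\bA_k^\calC\bz_\calC^{(k)}+O(\beta(k)).
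\end{equation}
We claim that
\begin{equation}\label{eq:osc}
\max_{i\in\calC}z_i^{(k)}-\min_{i\in\calC}z_i^{(k)}=O(e^{-\delta\Lambda_m(k)}).
\end{equation}
We may assume $|\calC|\geq2$. The matrix $\bA_k^\calC$ satisfies \eqref{eq:reciprocal}, and its cuts are at least $c\,\omega_m(k)-C\beta(k)\geq c\,\omega_m(k)/2$ for large $k$. Lemma~\ref{lem:consensus} therefore gives $c_1\in(0,1)$ and $C_1>0$ such that, for large $k$,
\[
\|\bz_\calC^{(k+1)}\|_*\le\big(1-c_1\omega_m(k)\big)\|\bz_\calC^{(k)}\|_*+C_1\omega_m(k)e^{-\delta\Lambda_m(k)}.
\]
Decrease $\delta$ so that $\delta\le c_1/2$, and let $C_2\geq2C_1/c_1$. If $\|\bz_\calC^{(k)}\|_*\le C_2e^{-\delta\Lambda_m(k)}$, then
\[
\|\bz_\calC^{(k+1)}\|_*\le C_2e^{-\delta\Lambda_m(k)}\big(1-\delta\omega_m(k)\big)\le C_2e^{-\delta\Lambda_m(k+1)},
\]
because $\Lambda_m(k+1)-\Lambda_m(k)\le\omega_m(k)$. Choosing $C_2$ large enough to start the induction proves \eqref{eq:osc}.

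By \eqref{eq:zC} and \eqref{eq:beta}, for all $l\geq k$ the entries of $\bz_\calC^{(l)}$ lie within $O(e^{-\delta\Lambda_m(k)})$ of the interval spanned by the entries of $\bz_\calC^{(k)}$. Together with \eqref{eq:osc}, this shows that
\begin{equation}\label{eq:zlimit}
\bz^{(k)}=\bz^{(\infty)}+O(e^{-\delta\Lambda_m(k)}),\qquad\text{where $\bz^{(\infty)}$ is constant on each cluster.}
\end{equation}
Now \eqref{eq:orbit1} gives \eqref{eq:expansion}, with
\begin{equation}\label{eq:wstar}
\log w_i^*=\bar u_i+(\by_*)_a+z_i^{(\infty)},\qquad i\in I_a.
\end{equation}

\textbf{Step 4: The limit and the spectrum.}
By Lemma~\ref{lem:arrows}, the scale drops along every arrow. A point of block $b$ therefore has components only in $L_b$ and in spaces $L_a$ of larger scale. Hence $W_r$ is the direct sum of the $L_a$ with scales $s_1,\dots,s_r$. In particular, a leading block has no incoming arrow, its points lie in $L_a$, and they are stable there.

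Divide $\bS^{(k)}$ by $s_1(k)$ and apply \eqref{eq:expansion}. The non-leading blocks contribute $O(\epsilon_k)=O(e^{-\delta\Lambda_m(k)})$. Up to an error of the same size, a leading block contributes $\sum_{i\in I_a}w_i^*\bx_i\bx_i^\top$. By \eqref{eq:ubar}, \eqref{eq:wstar} and the linear equivariance of the equation in Theorem~\ref{thm:KT}, this is a positive multiple of $\bSigma_a$. Normalizing the trace proves \eqref{eq:limit}.

In \eqref{eq:wstar}, only $\bz^{(\infty)}$ depends on the initialization. If the leading blocks lie in one cluster, it cancels in the normalization. Suppose instead that a cluster $\calC$ contains a leading block $a$ and omits a leading block $b$. By \eqref{eq:averaging} and Lemma~\ref{lem:cuts},
\[
\Phi(\tilde\bu^{(k)}+\tau\bone_\calC)=\tilde\bu^{(k+1)}+\tau\bone_\calC+O(\beta(k)),\qquad\tau\in\{0,1\}.
\]
Initialize at $\bS(\tilde\bu^{(k_0)}+\tau\bone_\calC)$ with $k_0$ large. By nonexpansiveness, $\bu^{(k)}$ stays within $1/10$ of $\tilde\bu^{(k_0+k)}+\tau\bone_\calC$ in $\|\cdot\|_\infty$. The two values of $\tau$ thus give different ratios $\theta_a/\theta_b$. As the spaces $L_a$ are independent, the two limits differ. This proves part 2.

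Since $\tr(\bS^{(k)})\asymp s_1(k)$, a point of block $a$ has weight of order $\pi_a(k)/s_1(k)$ in $\bSigma^{(k)}$. Each point is a fixed linear combination of points of $B_0$ whose scales are at least its own. Therefore, in the positive semidefinite order, $\bSigma^{(k)}$ lies between two constant positive multiples of
\[
\sum_{a=1}^K\frac{\pi_a(k)}{s_1(k)}\sum_{i\in B_0\cap I_a}\bx_i\bx_i^\top.
\]
This matrix is congruent to a diagonal one through the fixed matrix $\bX_{B_0}$. The Courant--Fischer theorem now gives the orders of the eigenvalues. Next, $\|\bP_{W_r^\perp}\bSigma^{(k)}\|=O(s_{r+1}/s_1)$. If $\bx$ is a unit eigenvector for one of the top $\dim(W_r)$ eigenvalues $\sigma$, then
\[
\|\bP_{W_r^\perp}\bx\|=\|\bP_{W_r^\perp}\bSigma^{(k)}\bx\|/\sigma=O(s_{r+1}/s_r).
\]
This proves part 3. The two recovery criteria follow, since $\sigma_{d+1}/\sigma_d\to0$ exactly when $d=\dim(W_r)$ for some $r<R$. \qed

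\subsection{Proof of Lemma \ref{lem:arrows}}

Let $\alpha=(a\to b)$. If $\rho_a>\rho_b$, then $q_\alpha=O(e^{-ck})=O(\beta)$. Otherwise there is $1\le j\le m$ such that $\alpha$ is degenerate in $G_1,\dots,G_{j-1}$ and is active or slack in $G_j$. Then $v_a^{(l)}-v_b^{(l)}=1$ for $1\le l<j$.

In the active case this difference is $1$ for $l=j$ and $0$ for $l>j$, so $q_\alpha=\omega_j$. In the slack case it is $1+\eta$ for $l=j$, with $\eta>0$. Since $\Lambda_l=o(\Lambda_j)$ for $l>j$, we get $q_\alpha=\omega_m\exp(-\eta\Lambda_j+o(\Lambda_j))$. This is $O(\beta)$ for $\delta\le\eta/2$. Finally, $\beta$ and the $\omega_j$ with $j\geq1$ are $O(1/k)$. \qed

\subsection{Proof of Lemma \ref{lem:bases}}

Let $a(i)$ denote the block of $i$. For a basis $B$, some term in the Leibniz expansion of $\det(\bX_{B_0}^{-1}\bX_B)$ is nonzero. This gives a bijection $i\mapsto i'$ from $B$ to $B_0$ such that $\bx_i$ has a nonzero coordinate along $\bx_{i'}$. Then $\bgamma(B)=\sum_{i\in B}(\be_{a(i')}-\be_{a(i)})$, and each nonzero term is the vector of an arrow. Conversely, an arrow $\alpha=(a\to b)$ provides $i\in I_b$ with a nonzero coordinate along some $\bx_{i'}$, $i'\in B_0\cap I_a$. Replacing $i'$ by $i$ in $B_0$ gives $B_\alpha$.

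If $|B\cap I_a|=d_a$ for all $a$, then $\bX_{B_0}^{-1}\bX_B$ is block triangular with diagonal blocks $\bar\bX_{B\cap I_a}$. Every $\bar\bx_i$ is nonzero and so extends to a basis of its block. This proves part 2.

For part 3, let $r_1,r_2\geq1$ be the ranks of $J$ and $I_a\setminus J$ in $\bar\calX_a$. Over the bases of $\bar\calX_a$, the maximum of $|B\cap J|$ is $r_1$ and the minimum is $d_a-r_2$. If these were equal, both sets would span proper subspaces. Stability would then give $|I_a|<\rho_a(r_1+r_2)=|I_a|$, a contradiction. \qed

\subsection{Proof of Lemma \ref{lem:flow}}

We use induction on $m$. If $m=0$, there are no arrows and we take $\by=\bzero$. Let $m\geq1$ and write $\bv=\bv^{(1)}$. Let $\calA$ and $\calD$ be the sets of active and degenerate arrows. Let $\bF$ be the matrix whose columns are the indicators of the vertices of $G'$. The graph $G'$ has depth $m-1$, mass matrix $\hat\bM=\bF^\top\bM\bF$ and arrow vectors $\hat\bg_\alpha=\bF^\top\bg_\alpha$, $\alpha\in\calD$.

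By averaging multipliers, choose one with $\lambda_\alpha>0$ for all $\alpha\in\calA$. The expression
\[
\sum_{\alpha\in\calA}\big(c_\alpha e^{-\bg_\alpha^\top\by}+\lambda_\alpha\bg_\alpha^\top\by\big)
\]
is a coercive function of the vector $(\bg_\alpha^\top\by)_{\alpha\in\calA}$, which ranges over a linear space. It therefore has a minimizer $\bar\by$. Put $\hat c_\alpha=c_\alpha e^{-\bg_\alpha^\top\bar\by}$ for every arrow. Stationarity and \eqref{eq:KKT} give
\begin{equation}\label{eq:stationary}
\sum_{\alpha\in\calA}\hat c_\alpha\bg_\alpha=\bM\bv.
\end{equation}
The Laplacian $\bDelta=\sum_{\alpha\in\calA}\hat c_\alpha\bg_\alpha\bg_\alpha^\top$ has kernel $\im(\bF)$, and hence image $\ker(\bF^\top)$. For each $\alpha\in\calD$ we can thus solve
\begin{equation}\label{eq:corrector1}
\bDelta\bfeta_\alpha=\bg_\alpha-\bM\bF\hat\bM^{-1}\hat\bg_\alpha.
\end{equation}

Apply the induction hypothesis to $G'$ with the constants $\hat c_\alpha$, and call the resulting functions $\hat\by$ and $\hat p_\alpha$. With $\hat t=\log t$, define
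\[
\bxi(\hat t)=\sum_{\alpha\in\calD}\hat p_\alpha(\hat t)\bfeta_\alpha,\qquad\by(t)=\hat t\,\bv+\bar\by+\bF\hat\by(\hat t)+\bxi(\hat t).
\]
The error function of $G'$ is $\hat\beta=\omega_{m-1}(\hat t)e^{-\delta\Lambda_{m-1}(\hat t)}=t\beta(t)$. If $m=1$, then $\calD$ is empty and $\bxi=\bzero$. If $m\geq2$, then $\bxi=O(1/\hat t)$, $\bxi'=O(1/\hat t^{\,2})$ and $1/\hat t^{\,2}=O(\hat\beta)$. In both cases \eqref{eq:flow1} follows from its counterpart for $\hat\by$, and the quantities $\bxi'$, $\|\bxi\|^2$ and $\hat p_\alpha\|\bxi\|$ are $O(\hat\beta)$. Consequently,
\[
t\,p_\alpha(t)=\begin{cases}
\hat c_\alpha e^{-\bg_\alpha^\top\bxi}=\hat c_\alpha(1-\bg_\alpha^\top\bxi)+O(\hat\beta),&\alpha\in\calA,\\
\hat p_\alpha e^{-\bg_\alpha^\top\bxi}=\hat p_\alpha+O(\hat\beta),&\alpha\in\calD,\\
\exp\big(-(\bg_\alpha^\top\bv-1)\hat t+O(\log\hat t)\big)=O(\hat\beta),&\alpha\text{ slack},
\end{cases}
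\]
after decreasing $\delta$ for the last line. All these quantities are bounded, and so is $t\by'(t)=\bv+\bF\hat\by'+\bxi'$. Since $p_\alpha'=-p_\alpha\bg_\alpha^\top\by'$, we obtain \eqref{eq:flow2}. Finally, \eqref{eq:stationary}, \eqref{eq:corrector1} and the induction hypothesis give, in this order,
\begin{align*}
t\sum_\alpha p_\alpha\bg_\alpha
&=\bM\bv-\bDelta\bxi+\sum_{\alpha\in\calD}\hat p_\alpha\bg_\alpha+O(\hat\beta)\\
&=\bM\bv+\bM\bF\hat\bM^{-1}\sum_{\alpha\in\calD}\hat p_\alpha\hat\bg_\alpha+O(\hat\beta)
=\bM(\bv+\bF\hat\by')+O(\hat\beta).
\end{align*}
The last expression is $t\bM\by'(t)+O(\hat\beta)$. Dividing by $t$ proves \eqref{eq:flow3}. \qed

\subsection{Proof of Lemma \ref{lem:orbit}}

Group the terms of the Cauchy--Binet formula according to $\bgamma(B)$. For each value $\bgamma$ that occurs, put
\[
Z_\bgamma(\bzeta)=\sum_{B:\,\bgamma(B)=\bgamma}\det(\bX_B)^2\exp\Big(\sum_{i\in B}\zeta_i\Big),\qquad f_0=\log Z_\bzero,\qquad\varphi_\bgamma=Z_\bgamma/Z_\bzero.
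\]
These functions are smooth, and $\varphi_\bgamma>0$. For $\bzeta\in\R^N$ and $\by\in\R^K$,
\begin{equation}\label{eq:split}
f(\bzeta+\bE\by)=\sum_ad_ay_a+f_0(\bzeta)+\log\Big(1+\sum_{\bgamma\neq\bzero}\varphi_\bgamma(\bzeta)e^{-\bgamma^\top\by}\Big).
\end{equation}
By part 2 of Lemma~\ref{lem:bases}, $f_0$ is a constant plus the sum of the functions $f$ of the datasets $\bar\calX_a$. Thus $\partial_if_0(\bar\bu)=1/\rho_a$ for $i\in I_a$, and $\bQ=\nabla^2f_0(\bar\bu)$ is block diagonal. Each block $\bQ_a$ is a graph Laplacian. All of its cuts are positive, by \eqref{eq:variance} and part 3 of Lemma~\ref{lem:bases}. Hence $\ker(\bQ)=\im(\bE)$.

For an arrow $\alpha$ of $G_1$, put $c_\alpha=\varphi_{\bg_\alpha}(\bar\bu)>0$ and $\bh_\alpha=-\nabla\log\varphi_{\bg_\alpha}(\bar\bu)$. The identity $\varphi_\bgamma(\bzeta+\bE\by)=e^{-\bgamma^\top\by}\varphi_\bgamma(\bzeta)$ gives $\bE^\top\bh_\alpha=\bg_\alpha$. We can therefore solve
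\begin{equation}\label{eq:corrector2}
\bQ\bfeta_\alpha=\bh_\alpha-\bE(\bE^\top\bE)^{-1}\bg_\alpha,
\end{equation}
since $\bE^\top$ annihilates the right side. Let $\by$ and $p_\alpha$ be given by Lemma~\ref{lem:flow} for $G_1$ and these $c_\alpha$. In what follows, sums over $\alpha$ run over the arrows of $G_1$. Define
\[
\by_k=k\bv^{(0)}+\by(k),\qquad\bxi_k=\sum_\alpha p_\alpha(k)\bfeta_\alpha,\qquad\tilde\bu^{(k)}=\bar\bu+\bxi_k+\bE\by_k.
\]
We have $\bxi_k=\bzero$ if $m=0$ and $\bxi_k=O(1/k)$ otherwise. So \eqref{eq:flow1} gives \eqref{eq:orbit1}.

By part 1 of Lemma~\ref{lem:bases}, each $e^{-\bgamma^\top\by_k}$ with $\bgamma\neq\bzero$ is comparable to a nonempty product of the ratios in Lemma~\ref{lem:arrows}. If $m=0$, all of these are $O(e^{-ck})$. Differentiating \eqref{eq:split} then gives $\ell_i(\tilde\bu^{(k)})=1/\rho_a+O(e^{-ck})$, which proves \eqref{eq:orbit2}.

Let $m\geq1$. If $\bgamma\ne\bzero$ is not the vector of an arrow of $G_1$, then its product has at least two factors or an exponentially small factor. It is therefore $O(k^{-2})$. Differentiate \eqref{eq:split} in $\bzeta$ at $\bar\bu+\bxi_k$, expand around $\bar\bu$, and use \eqref{eq:corrector2}:
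\begin{align*}
\bell(\tilde\bu^{(k)})&=\nabla f_0(\bar\bu)+\bQ\bxi_k-\sum_\alpha p_\alpha(k)\bh_\alpha+O(k^{-2})\\
&=\nabla f_0(\bar\bu)-\bE(\bE^\top\bE)^{-1}\sum_\alpha p_\alpha(k)\bg_\alpha+O(k^{-2}).
\end{align*}
Since $\bE^\top\bE=\diag(\rho_ad_a)$, taking logarithms gives
\[
\Phi(\tilde\bu^{(k)})-\tilde\bu^{(k)}=\bE\Big(\bv^{(0)}+\bM^{-1}\sum_\alpha p_\alpha(k)\bg_\alpha\Big)+O(k^{-2}).
\]
On the other hand, $p_\alpha$ varies by $O(k^{-2})$ on $[k,k+1]$. Hence $\bxi_{k+1}-\bxi_k=O(k^{-2})$, and integrating \eqref{eq:flow3} gives
\[
\tilde\bu^{(k+1)}-\tilde\bu^{(k)}=\bE\Big(\bv^{(0)}+\bM^{-1}\sum_\alpha p_\alpha(k)\bg_\alpha\Big)+O(\beta(k)+k^{-2}).
\]
Subtracting and using \eqref{eq:beta} proves \eqref{eq:orbit2}. \qed

\subsection{Proof of Lemma \ref{lem:cuts}}

For each basis, fix a decomposition of $\bgamma(B)$ into vectors $\bg_\alpha$, and let $q_B$ be the product of the corresponding $q_\alpha(k)$. By \eqref{eq:orbit1}, $u_i=\log\pi_a(k)+O(1)$ for $i\in I_a$, with constants depending on $T$. Thus $\Prob_\bu(B)/\Prob_\bu(B_0)\asymp q_B$. All the $q_B$ are bounded, so
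\begin{equation}\label{eq:prob}
\Prob_\bu(B)\asymp q_B.
\end{equation}
In particular, balanced bases have probability bounded below. Every index belongs to one, so $1/\kappa\le\ell_i\le1$ for some $\kappa$. As $A_{ij}=H_{ij}^2/\ell_i$ and $A_{ii}=\ell_i$, we obtain \eqref{eq:reciprocal}. By \eqref{eq:variance}, we also have $\cut(\bA,J)\asymp\Var_\bu|B\cap J|$ for all $J$.

If $|B\cap\calC|\neq|B_0\cap\calC|$, then the decomposition of $\bgamma(B)$ contains an arrow with exactly one end in $\calC$. Such an arrow is not contracted, so $q_B=O(\beta(k))$. This proves the first bound in \eqref{eq:cuts}.

Now let $\emptyset\neq J\subsetneq\calC$. If $J$ is not a union of blocks, Lemma~\ref{lem:bases} provides two balanced bases that meet $J$ in different numbers of indices. The variance is then bounded below by a constant, and $\omega_m(k)\le1$. If $J$ is a union of blocks, some contracted arrow $\alpha$ has exactly one end in $J$. Then $|B_\alpha\cap J|\neq|B_0\cap J|$. By \eqref{eq:variance} and \eqref{eq:prob}, the variance is at least $c\,q_\alpha(k)\geq c\,\omega_m(k)$. \qed

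\subsection{Proof of Lemma \ref{lem:consensus}}

Let $z_{[1]}\geq\dots\geq z_{[n]}$ be the sorted entries of $\bz$. Following the idea of \cite{HT13}, we weight them geometrically. With $\vartheta=1/(4\kappa)$, put
\[
\psi(\bz)=\sum_{j=1}^n\vartheta^jz_{[j]},\qquad\|\bz\|_*=\psi(\bz)+\psi(-\bz).
\]
By the rearrangement inequality, $\psi$ is a maximum of linear functions. So $\|\cdot\|_*$ is a seminorm, and it vanishes on constants. For a nonempty proper subset $J$, we have $0<\|\bone_J\|_*\le1$.

Write $\bz=z_{[n]}\bone+\sum_{r<n}t_r\bone_{J_r}$, where $t_r=z_{[r]}-z_{[r+1]}\geq0$ and the nested sets $J_r$ index the $r$ largest entries. One permutation sorts all of these vectors, so $\|\bz\|_*=\sum_rt_r\|\bone_{J_r}\|_*$. This identifies the kernel. With the triangle inequality and $\bA\bone=\bone$, it also reduces the lemma to the case $\bz=\bone_J$.

Let $|J|=r$ and $\by=\bA\bone_J\in[0,1]^n$. Then
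\begin{equation}\label{eq:psi}
\psi(\bone_J)-\psi(\by)=\sum_{j\le r}\vartheta^j(1-y_{[j]})-\sum_{j>r}\vartheta^jy_{[j]}.
\end{equation}
Fix an ordering that sorts $\by$, and suppose first that its first $r$ indices form $J$. We have $\sum_{i\in J}(1-y_i)=\cut(\bA,J)$ and $\sum_{i\notin J}y_i\le\kappa\cut(\bA,J)$. So \eqref{eq:psi} is at least $\vartheta^r(1-\kappa\vartheta)\cut(\bA,J)\geq\vartheta^n\phi/2$.

Otherwise, some $i\notin J$ is among the first $r$ indices, and $1-y_i\geq A_{ii}\geq1/\kappa$. Then \eqref{eq:psi} is at least $\vartheta^r/\kappa-2\vartheta^{r+1}\geq\vartheta^n/(2\kappa)$.

Since $\phi\le n$, in both cases $\psi(\bA\bone_J)\le\psi(\bone_J)-c_*\phi$ with $c_*=\vartheta^n/(2\kappa n)$. The same bound for $J^c$, together with $-\bone_J=\bone_{J^c}-\bone$, gives $\psi(-\bA\bone_J)\le\psi(-\bone_J)$. Hence $\|\bA\bone_J\|_*\le\|\bone_J\|_*-c_*\phi\le(1-c_*\phi)\|\bone_J\|_*$. \qed

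\section{Proofs of the Convergence Rates}\label{sec:rates}

Call a block \emph{heavy} if it has density $\rho_1$. Leading blocks are heavy, and an arrow into a heavy block starts at a heavy block.

\subsection{Proof of Theorem \ref{thm:rate}}

The points of leading blocks lie in $W_1$. Every other point has a nonzero component in its own space $L_a$, and so lies outside $W_1$. Substituting \eqref{eq:expansion} into
\[
\tr(\bP_{W_1^\perp}\bSigma^{(k)})=\frac{\sum_iw_i^{(k)}\|\bP_{W_1^\perp}\bx_i\|^2}{\sum_iw_i^{(k)}\|\bx_i\|^2}
\]
proves the first assertion. It also gives $\|\bSigma^{(k)}-\bSigma^{(\infty)}\|\geq c\epsilon_k$.

For the upper bounds, let $\bS_1^{(k)}$ be the part of $\bS^{(k)}$ that comes from the leading blocks. Then $\bS_1^{(k)}\succeq cs_1(k)\bP_{W_1}$ and $\bzero\preceq\bS^{(k)}-\bS_1^{(k)}\preceq C\epsilon_ks_1(k)\bI$. For $\bx\in W_1$, the formula $\bx^\top\bS^{-1}\bx=\max_\by(2\bx^\top\by-\by^\top\bS\by)$ gives
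\[
(1+C\epsilon_k)^{-1}\,\bx^\top(\bS_1^{(k)})^\dagger\bx\le\bx^\top(\bS^{(k)})^{-1}\bx\le\bx^\top(\bS_1^{(k)})^\dagger\bx.
\]
Here $\dagger$ is the pseudoinverse, and the lower bound comes from restricting $\by$ to $W_1$. In the basis $B_0$, the matrix $\bS_1^{(k)}$ is block diagonal. Thus, if $a$ is leading and $\Phi_a$ is the map $\Phi$ of the dataset $\bar\calX_a$,
\begin{equation}\label{eq:leading}
\bu_{I_a}^{(k+1)}=\Phi_a(\bu_{I_a}^{(k)})+O(\epsilon_k).
\end{equation}
Write $\bu_{I_a}^{(k)}=\bar\bu_{I_a}+t_k\bone+\bzeta_k$ with $\bzeta_k\perp\bone$. By \eqref{eq:expansion} and \eqref{eq:wstar}, $\bzeta_k\to\bzero$. The map $\Phi_a$ commutes with the addition of constants, and $\Phi_a(\bar\bu_{I_a})=\bar\bu_{I_a}+(\log\rho_1)\bone$. Its Jacobian at that point is $\bI-\rho_1\bQ_a$. This matrix is symmetric, stochastic and irreducible, with positive diagonal, so its norm on $\bone^\perp$ is less than one. Hence there is $\chi\in(0,1)$ such that \eqref{eq:leading} gives, for large $k$,
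\begin{equation}\label{eq:local}
\|\bzeta_{k+1}\|\le\chi\|\bzeta_k\|+C\epsilon_k,\qquad t_{k+1}-t_k=\log\rho_1+O(\|\bzeta_k\|+\epsilon_k).
\end{equation}

\emph{Case 1: no arrow joins two heavy blocks.} Each heavy block is then isolated in every $G_j$ and has scale $\rho_1^k$. So $\epsilon_k=O(e^{-ck})$. By \eqref{eq:local}, both $\bzeta_k$ and $t_k-k\log\rho_1$ converge geometrically for each leading block. The same is then true of $\bSigma^{(k)}$.

\emph{Case 2: some arrow joins two heavy blocks.} Summing \eqref{eq:KKT} over the heavy blocks gives $\sum d_av_a^{(1)}=0$, and these exponents are not all equal. A leading block therefore has $v_a^{(1)}>0$. By \eqref{eq:KKT} it has an outgoing arrow that is active in $G_1$, and Lemma~\ref{lem:arrows} gives $\epsilon_k\geq1/k$ for large $k$. In particular, $\epsilon_k$ has no exponential factor, so $\epsilon_{k+1}/\epsilon_k\to1$. Dividing the first relation in \eqref{eq:local} by $\epsilon_{k+1}$ shows that $\bzeta_k=O(\epsilon_k)$. If there is only one leading block, $t_k$ cancels in the trace normalization, and $\bSigma^{(k)}=\bSigma_a+O(\epsilon_k)$. \qed

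\subsection{Proof of Corollary \ref{cor:simple}}

For a heavy block $b$, let $U_b$ be the sum of the spaces $L_a$ over $b$ and all blocks from which a directed path leads to $b$. It contains all the points of these blocks, so it is densest.

In part 1, $L_*$ is the only minimal densest subspace, so $L_*=V_1=L_1$. Each $U_b$ contains $L_1$. Thus a path leads from block $1$ to every other heavy block. By Lemma~\ref{lem:arrows}, block $1$ is the only leading block and $\epsilon_k=O(1/k)$. By \eqref{eq:greedy}, a second heavy block exists exactly when some densest subspace properly contains $L_*$. Theorems~\ref{thm:main} and~\ref{thm:rate} now give the claim.

In part 2, let $1,\dots,K_1$ be the heavy blocks, and let $a\in\{0,\dots,K_1\}$ be maximal with $V_a\subseteq L_*$. Suppose that $V_a\neq L_*$. Then $L_*$ attains the value $\rho_1$ in \eqref{eq:greedy} at step $a+1$. So $V_{a+1}$ is densest and $\dim(V_{a+1})\le\dim(L_*)$. The hypothesis forces $V_{a+1}\subseteq L_*$, a contradiction. Hence $L_*=V_a$.

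For $a<b\le K_1$, the densest subspace $U_b$ is not contained in $L_*$, so it contains $L_*$. Thus a path leads to $b$ from each block $a'\le a$, and $\pi_b/\pi_{a'}=O(1/k)$. For $b>K_1$, this ratio is $O(e^{-ck})$. It follows that $L_*=W_r$ for some $r$ with $s_{r+1}/s_r=O(1/k)$. If $L_*$ contains every densest subspace, then $a=K_1$ and $s_{r+1}/s_r=O(e^{-ck})$. Part 3 of Theorem~\ref{thm:main} completes the proof. \qed

\subsection{Proof of Theorem \ref{thm:worst}}\label{sec:worst}

\textbf{Step 1: The bound on the depth.}
Let $\nu(G)$ be the largest number of arrows of $G$ with pairwise disjoint endpoints. We claim that $\nu(G)\geq2\nu(G')$. Let $a\to b$ be a degenerate arrow of $G$, and let $\calC_a\neq\calC_b$ be the vertices of $G'$ that contain its endpoints. It suffices to find two disjoint arrows of $G$ inside $\calC_a\cup\calC_b$.

If both sets have at least two elements, each contains an active arrow, and we are done. For the remaining cases, note that on each of these sets the values of the grading differ by integers. By \eqref{eq:KKT}, their mass-weighted sum is zero. If $\calC_b=\{b\}$, then $v_b=0$ and $v_a=1$, so $\calC_a$ contains a vertex of value at most $-1$. An active arrow at that vertex has both endpoints in $\calC_a$, with values at most $0$. It is therefore disjoint from $a\to b$. The case $\calC_a=\{a\}$ is the same with the signs reversed. This proves the claim.

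If $m\geq1$, then $\nu(G_m)\geq1$, and so $D\geq K\geq2\nu(G_1)\geq2^m$. Thus $m\le\mu$. The upper bound follows from \eqref{eq:limit}, since $e^{-\delta\Lambda_m}\le e^{-\delta\Lambda_\mu}=\Lambda_{\mu-1}^{-\delta}$ for large $k$.

\textbf{Step 2: Graphs of maximal depth.}
Let $\Gamma_0$ be a single vertex. The graph $\Gamma_{j+1}$ has two vertices $a^+,a^-$ and an arrow $a^+\to a^-$ for each vertex $a$ of $\Gamma_j$. It also has an arrow $a^+\to b^-$ for each arrow $a\to b$ of $\Gamma_j$. Examples of this kind originate in \cite{HKKP}, where $\Gamma_2$ is the zig-zag graph, and we claim no novelty for them.

Give all vertices of $\Gamma_{j+1}$ the same mass $h$. The vector with $v_{a^\pm}=\pm1/2$ satisfies every constraint in \eqref{eq:QP} with equality. It has a multiplier equal to $h/2$ on the arrows $a^+\to a^-$ and to zero elsewhere, so it is the grading. For an arbitrary multiplier, add the equations \eqref{eq:KKT} at $a^+$ and $a^-$. The result says that the values on the remaining arrows form a nonnegative circulation on $\Gamma_j$. They vanish because $\Gamma_j$ is acyclic, so these arrows are degenerate. Hence $\Gamma_{j+1}'=\Gamma_j$, with all masses equal to $2h$.

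By induction, $\Gamma_\mu$ with unit masses has depth $\mu$. As $a$ ranges over its $2^\mu$ vertices, $(v_a^{(1)},\dots,v_a^{(\mu)})$ takes each value in $\{\pm1/2\}^\mu$ once.

\textbf{Step 3: Realization by a dataset.}
Number the vertices of $\Gamma_\mu$ from $1$ to $2^\mu$ so that the number increases along every arrow. Take the points
\[
\be_b\quad(1\le b\le D),\qquad-\be_b-\sum_{a\to b}\be_a\quad(1\le b\le2^\mu).
\]
Each of the two families is linearly independent, so all densities are at most $2$. For $a\le2^\mu$, the subspace $V_a=\Sp(\be_1,\dots,\be_a)$ contains exactly $2a$ points, and is thus a valid choice in \eqref{eq:greedy}. The remaining points form blocks of density $1$. With $B_0$ the standard basis, $G_1$ consists of $\Gamma_\mu$ and isolated vertices, all of unit mass.

There is one leading block, whose exponents all equal $1/2$. The second scale differs from the first only in the last exponent. So $\epsilon_k=e^{-\Lambda_\mu(k)}=1/\Lambda_{\mu-1}(k)$, and part 2 of Theorem~\ref{thm:rate} completes the proof. \qed

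For $D=4$, this dataset is \eqref{eq:example}. Its scales are $2^kk^{\pm1/2}(\log k)^{\pm1/2}$, and the leading block is $\{\pm\be_1\}$. The statements made about it in the introduction follow from Theorem~\ref{thm:main}.

\section{Discussion}\label{sec:discussion}

The TME iteration converges on every dataset, and the subspace that it selects is determined by the linear dependencies among the points. Densities decide first. Ties are then examined by at most $\log_2D$ quadratic programs, each acting on a slower time scale than the one before. Blocks that are still tied for the lead at the end all appear in the limit.

Our estimates are asymptotic. We have not bounded their constants, or the exponent $\delta$, in terms of $N$ and $D$ alone, so they do not give a uniform iteration count. With several leading blocks, we determine the exact order of the trace outside $W_1$. When convergence is not geometric in that case, we only place the full error $\|\bSigma^{(k)}-\bSigma^{(\infty)}\|$ between $c\epsilon_k$ and $Ce^{-\delta\Lambda_m(k)}$. Finally, the flag depends on exact dependencies, which noise destroys. Perturbations of a single critical subspace are studied in \cite{Crit26}. It would be useful to know for how many iterations a perturbed dataset follows a general flag.

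\appendix[Supplemental Results]

The two lemmas below justify the construction in Section~\ref{sec:flag}.

\begin{lemma}[Properties of the Blocks]\label{lem:blocks}
We have $\rho_1\geq\dots\geq\rho_K\geq1$. The image of block $a$ in $V_a/V_{a-1}$ is stable and spans this space.
\end{lemma}

\begin{proof}
Since $\calX$ spans $\R^D$, adding one data point to $V_{a-1}$ shows that $\rho_a\geq1$. At step $a$, the value of \eqref{eq:greedy} at $V_{a+1}$ is a weighted average of $\rho_a$ and $\rho_{a+1}$. It cannot exceed $\rho_a$, so $\rho_{a+1}\le\rho_a$. For $V_{a-1}\subsetneq V\subsetneq V_a$, the density of $V/V_{a-1}$ is the value of \eqref{eq:greedy} at $V$. It is less than $\rho_a$ because $V_a$ is a maximizer of the smallest dimension. This is stability. A stable dataset is spanning, as otherwise its span would be denser than the ambient space.
\end{proof}

\begin{lemma}[Termination of the Reduction]\label{lem:reduction}
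If $G$ is acyclic, its grading exists and is unique, and $G'$ has no loops or directed cycles. If $G$ has an arrow, then $G'$ has fewer vertices than $G$.
\end{lemma}

\begin{proof}
A topological ordering shows that \eqref{eq:QP} is feasible, and its objective is strictly convex and coercive. If $G$ has an arrow, then $\bv\neq\bzero$. By \eqref{eq:KKT} some arrow is active, so the number of vertices drops.

Suppose that degenerate arrows $\alpha_1,\dots,\alpha_l$ form a loop or a directed cycle in $G'$. The entries of $\sum_j\bg_{\alpha_j}$ then sum to zero on each component of the graph of active arrows. Hence $\sum_j\bg_{\alpha_j}=\sum_{\alpha\ \mathrm{active}}t_\alpha\bg_\alpha$ for some real $t_\alpha$. Take a multiplier that is positive on all active arrows. Add $\tau$ to it on each $\alpha_j$, and subtract $\tau t_\alpha$ on each active $\alpha$. For small $\tau>0$, the result is a multiplier that is positive on $\alpha_1$. This contradicts the degeneracy of $\alpha_1$.
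\end{proof}

\end{document}
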